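# Parametric amplification at the Manley–Rowe limit with the Kerr nonlinearity of a Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakening the Kerr nonlinearity of a Josephson parametric amplifier (JPA) raises its compression power, but raises its pump power by the same factor. The Al-InAs amplifier of Hao *et al.* compresses once 1.4% of its pump is converted to signal, and numerically optimized phase-preserving designs reach about 15%. We show theoretically that a Kerr junction in a three-mode circuit can hold its gain constant, to any prescribed tolerance, from zero input up to complete depletion of the pump. The efficiency then equals the Manley–Rowe limit, which is 50% for nearby signal and idler frequencies and higher for a lower idler frequency. We give the parameters in closed form and prove gain flatness and stability in the lossless rotating-wave model. At the gain, signal frequency and −80 dBm pump power of the Al-InAs amplifier, the model gives 70% efficiency and a compression power of −102 dBm, compared with the measured −119 dBm.

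---

Reading out many superconducting qubits requires amplifiers with high compression power $P_{\rm 1dB}$. The established route is to dilute or cancel the Kerr nonlinearity using junction arrays and flux-biased elements [1–5]. The price is pump power, which heats the refrigerator and leaks toward the qubits. This trade-off is measured by the power-added efficiency

$$\eta=\frac{(G-1)P_{\rm in}}{P_{\rm pump}},$$

taken at the largest input for which the gain $G$ has stayed within 1 dB of its small-signal value. Measured efficiencies typically lie between $10^{-6}$ and $10^{-2}$ [6].

The best theoretical values that we know of are those of Hougland *et al.* [7], who numerically optimized the current-phase relation of a single-mode circuit. At 20 dB of gain they found about 15% for phase-preserving amplification, and argued for a ceiling of 25% in that circuit class. For phase-sensitive amplification they found 63.3% in one stage and at least 98% in a chain of about 15 stages.

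Hao *et al.* [8] recently showed that Al-InAs junctions have an unusually weak Kerr nonlinearity, and used one to build a four-wave-mixing (4WM) amplifier. With a −80 dBm pump, its gain fell to 20.6 dB at $P_{\rm 1dB}=-119$ dBm, which corresponds to $\eta=1.4\%$. Here we keep their quartic junction model and change the embedding circuit. The pump gets its own narrow mode, driven far up the high-amplitude branch of its Duffing response. On that branch the Kerr effect regulates the pump amplitude against the load imposed by the signal. We prove that the gain then stays flat until the whole pump is converted.

The ingredients have precedents. Ramirez *et al.* [9] and Lin *et al.* [10] showed that triply resonant Kerr cavities can deplete a pump completely at critical input powers, including in the presence of Kerr shifts. Our full-power state is of that kind. Amplitude regulation by a nonlinear resonance is the principle of the ferroresonant transformer [11], and separate signal and idler modes are used in array JPAs [12,13]. The new result is that, at one fixed pump setting, zero signal and complete depletion are joined by stable states of nearly equal gain.

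*Device:* As in Ref. [8], the junction has potential energy $U(\varphi)=E_J(c_2\varphi^2/2!-c_4\varphi^4/4!)$. It participates in a pump, a signal and an idler mode, each coupled through a filter to its own line. The three tones satisfy $2\omega_p=\omega_s+\omega_i$. The signal and idler modes have equal linewidths $\kappa$ and equal zero-point phases across the junction, and hence equal Kerr constants $K$. The pump mode has linewidth $\kappa_p$ and a zero-point phase smaller by a factor $\sqrt\tau$.

The junction alone is sufficient. We also allow an optional second Kerr element in the pump mode, which multiplies that mode's self-Kerr constant by $\lambda\ge1$.

We take the signal at the center of the gain band and measure time in units of $2/\kappa$. The scaled pump, signal and idler amplitudes $a,b,c$ then obey (supplementary material Sec. 1)

$$
\begin{aligned}
\tau\dot a&=-[\epsilon+i(\Delta-\lambda A-2B-2C)]\,a+2ia^*bc+f,\\
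\dot b&=-[1+i(\delta-2A-B-2C)]\,b+ia^2c^*+h,\\
\dot c&=-[1+i(\delta-2A-2B-C)]\,c+ia^2b^*.
\end{aligned}\tag{1}
$$

Here $A=|a|^2$, $B=|b|^2$, $C=|c|^2$ and $\epsilon=\tau\kappa_p/\kappa$. The constants $\Delta,\delta$ are detunings, and $f,h\ge0$ are the pump and signal drives. Equation (1) retains pump depletion and every self- and cross-Kerr shift.

*Gain theory and pump regulation:* Define

$$
\begin{gathered}
d=\delta-2A-2B-C,\qquad m=d+B,\qquad r=\frac{A^2}{1+d^2},\qquad k=1-r,\\
\Gamma=2C/A,\qquad R=\epsilon+\Gamma,\qquad Y=\lambda A+2B+2C+\Gamma d-\Delta .
\end{gathered}\tag{2}
$$

In a steady state, $c=ia^2b^*/(1+id)$. Substituting this into Eq. (1) gives

$$C=rB,\qquad h=k(1+im)\,b,\qquad f=(R-iY)\,a. \tag{3}$$

Thus $\Gamma$ is the damping that amplification adds to the pump mode, and $Y$ is the net pump detuning. The input-output relations give

$$G=1+\frac{4r}{k^2(1+m^2)},\qquad \eta=\frac{\omega_s}{\omega_s+\omega_i}\,\frac{4\epsilon\Gamma}{(\epsilon+\Gamma)^2+Y^2}. \tag{4}$$

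The last factor is the converted fraction of the pump. It is at most 1, which is the Manley–Rowe bound [14], and it equals 1 only when $\Gamma=\epsilon$ and $Y=0$.

Equations (3) and (4) show why depletion normally compresses the gain early [15]. If $Y$ is fixed, the converted fraction is at most twice the fractional drop in $A$. At 20 dB of gain and $d=0$, a drop of only 1.2% already costs 1 dB.

The behavior changes when the pump Kerr shift $\lambda A$ is much larger than $\epsilon$, because a tiny change in $A$ then retunes the mode. We start at $Y\approx\sqrt3\,\epsilon$ with no signal. As $\Gamma$ grows from 0 to $\epsilon$, the detuning falls to zero, while $R^2+Y^2$ stays close to $4\epsilon^2$. The pump supplies the additional power by rotating its phase through about $60^\circ$ at almost constant amplitude. The following theorem makes this precise.

**Theorem.** *Let $0<k_*\le0.18$ and $\tau\ge\lambda\ge1$, and choose $\sigma>0$ so that*

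$$\rho\equiv\frac{160\,\sigma(\sigma+1/\lambda)}{k_*}\le1. \tag{5}$$

*Put $A_*=\sqrt{1-k_*}$ and $C_*=\sigma A_*^2$, and set*

$$\epsilon=2\sigma A_*,\qquad f=2\epsilon\sqrt{A_*},\qquad \delta=2A_*+2\sigma+C_*,\qquad \Delta=\lambda A_*+2\sigma+2C_* . \tag{6}$$

*Then Eq. (1) has a continuous branch of steady states for $0\le h\le h_*$, where $h_*^2=\sigma k_*^2(1+\sigma^2)$, with the following properties.*

1. *Every state on the branch is locally exponentially stable.*
2. *The gains at any two points of the branch differ by less than $\rho$ dB.*
3. *At $h=h_*$ no pump is reflected, and*

$$G=1+\frac{4(1-k_*)}{k_*^2(1+\sigma^2)},\qquad \eta=\frac{\omega_s}{\omega_s+\omega_i}. \tag{7}$$

The proof is in supplementary material Secs. 2–4. Since $k_*$ and $\rho$ can both be made arbitrarily small, the limit is reached at arbitrarily high gain and with arbitrarily small gain variation. At small signal the added noise is at the quantum limit (Sec. 5).

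For nearby signal and idler frequencies, Eq. (7) gives 50%. This is more than three times the optimized phase-preserving value of Ref. [7], and twice the ceiling argued there for single-mode circuits. For $\omega_i<0.57\,\omega_s$ it also exceeds their single-stage phase-sensitive value. It tends to 100% as $\omega_i/\omega_s\to0$, although thermal occupation of the idler limits this in practice.

*Compression power:* In physical units, the theorem gives

$$P_{\rm pump}=\frac{\hbar\omega_p\kappa^2\sigma(1-k_*)}{2K},\qquad P_{\rm 1dB}\ge\frac{\omega_s}{\omega_s+\omega_i}\,\frac{P_{\rm pump}}{G-1}. \tag{8}$$

The Kerr constant sets the power scale and has no effect on the efficiency.

Table I gives two designs at the signal frequency and pump power of Ref. [8]. Design I uses only the junction nonlinearity. Design II adds the pump-mode Kerr element, which allows 14 dB more power at a given $K$ and $\kappa$. Its Kerr constant equals the value measured on device B of Ref. [8]. The value for design I is 25 times smaller, as obtained from five junctions in series, each five times wider [1].

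**TABLE I.** Device A of Ref. [8] and two lossless designs with $k_*=0.17$. All have a 7.52 GHz signal. The designs use a 5.36 GHz pump and a 3.20 GHz idler.

| | Ref. [8], measured | Design I, theory | Design II, theory |
|---|---|---|---|
| $(\lambda,\tau,\sigma)$ | – | (1, 2, 0.001) | (60, 60, 0.025) |
| $K/2\pi$ (Hz) | 3300 | 5.2 | 130 |
| $\kappa/2\pi$ (MHz) | 41.3 | 75 | 75 |
| $\kappa_p/2\pi$ (kHz) | – | 68 | 57 |
| $P_{\rm pump}$ (dBm) | −80 | −80 | −80 |
| Small-signal gain (dB) | 21.6 | 21.4 | 20.7 |
| Gain at full input (dB) | 20.6 | 20.6 | 20.6 |
| Bandwidth (MHz) | 6 | 6.2 | 6.6 |
| $P_{\rm 1dB}$ (dBm) | −119 | ≥ −102.2 | ≥ −102.2 |
| $\eta$ | 1.4% | 70% | 70% |

Both designs raise the compression power by about 17 dB, of which 1.5 dB comes from the lower idler frequency. By energy conservation, no amplifier with this gain and powered only by this pump could do more than 1.6 dB better. Larger arrays [4,5] reach higher absolute compression powers, and the same scaling is available here through $K$.

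The main experimental demand is low loss in the pump mode. Internal loss in that mode leaves Eq. (1), the gain and the stability unchanged, but multiplies $\eta$ by $\kappa_{p,\rm ext}/\kappa_p$. An internal quality factor of $2\times10^5$ would give 43% and 37% for the two designs. Values above $10^5$ have been reported for tunnel-junction parametric devices [16]. The value of about 660 in Ref. [8] is far too low, so an Al-InAs realization needs a much less lossy device.

The theorem concerns Eq. (1), which omits off-resonant mixing products and terms beyond $\varphi^4$. The small Kerr constant of wide Al-InAs junctions lacks an established explanation [17], so the quartic form would need to be checked at the operating amplitude. We have also proved only local stability under a single tone. An overload or an abrupt large pulse may drop the pump to its low-amplitude branch, after which it must be reset.

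In conclusion, the Kerr nonlinearity can regulate the pump of a 4WM amplifier well enough to keep the gain flat up to complete depletion. A single phase-preserving stage then attains the Manley–Rowe efficiency without any engineering of the current-phase relation. Large-signal noise, intermodulation and the response to readout pulses remain to be studied.

## Supplementary Material

The sections below give the circuit model, the proof of the theorem and the small-signal response.

## Data Availability

No experiments or simulations were performed. The design values in Table I follow from the formulas in the text.

---

# Supplementary information

## 1. Circuit model and photon fluxes

Shunt the junction inductance $L_J$ with three series $LC$ branches. By Foster's theorem [18], these can realize any three distinct mode frequencies $\omega_j^0$ and any positive mode inductances $L_j$ with $\sum_jL_j<L_J$. In black-box quantization [19], the junction phase is

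$$\varphi=\sum_j\varphi_j(a_j+a_j^\dagger),\qquad \varphi_j^2=\frac{\hbar\omega_j^0L_j}{2\varphi_0^2},\qquad \varphi_0=\frac{\hbar}{2e}.$$

We may therefore choose $\varphi_s=\varphi_i=\sqrt\tau\,\varphi_p$. With $\hbar K=E_Jc_4\varphi_s^4/4$ and $\mathcal A=a_s+a_i+a_p/\sqrt\tau$, the number-conserving part of the Hamiltonian is

$$\frac{\mathcal H}{\hbar}=\sum_j\omega_j^0a_j^\dagger a_j-K\mathcal A^{\dagger2}\mathcal A^2-\frac{(\lambda-1)K}{\tau^2}a_p^{\dagger2}a_p^2 .$$

The signal mode shifts by $2K$ per photon, as in Ref. [8]. We assume that $2\omega_p=\omega_s+\omega_i$ is the only resonant mixing process and drop the other oscillating terms.

We add the usual input-output damping and treat the amplitudes classically. At full input, the designs of Table I hold about 3000 idler photons. Let $\Phi_p$ and $\Phi_s$ be the incident photon fluxes. Equation (1) follows from the scalings

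$$(a,b,c)=\sqrt{\frac{4K}{\kappa}}\left(\frac{a_p}{\sqrt\tau},a_s,a_i\right),\qquad f^2=\frac{16K\epsilon\Phi_p}{\kappa^2},\qquad h^2=\frac{16K\Phi_s}{\kappa^2},$$

$$\Delta=\frac{2\tau(\omega_p^0-\omega_p)}{\kappa},\qquad \delta=\frac{2(\omega_s^0-\omega_s)}{\kappa}=\frac{2(\omega_i^0-\omega_i)}{\kappa}.$$

The signal and pump reflection coefficients are $2b/h-1$ and $2\epsilon a/f-1$. With Eq. (3), the first gives $G-1=4C/h^2$, and hence $2(G-1)\Phi_s/\Phi_p=8\epsilon C/f^2$. These two relations are Eq. (4). Equation (8) follows from $f^2=8\epsilon C_*$.

The pump power and frequency set $f$ and $\Delta$. The required $\delta$ imposes one condition on the mode frequencies, $\omega_s^0+\omega_i^0-2\omega_p^0=\kappa(\delta-\Delta/\tau)$. Changing $L_J$ shifts each $\omega_j^0$ in proportion to $\varphi_j^2$, so for $\tau>1$ a gate voltage can trim this combination.

## 2. Steady-state bounds and gain flatness

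Write $\alpha=A-A_*$, $q=A_*/A$ and $t=1-C/C_*$. Call a steady state *admissible* if

$$Y\ge0,\qquad|\alpha|\le k_*/16,\qquad|d|\le0.15 .$$

This section and the next apply to every admissible state. Equation (5) gives $\sigma\le0.034$ and $\sigma/\lambda\le k_*/160\le0.00113$. Admissibility gives $0.894<A<1$, $A\ge A_*^2$ and $q\le1.013$.

*Pump amplitude.* From $A(R^2+Y^2)=f^2$ we obtain

$$A[(\epsilon-\Gamma)^2+Y^2]=f^2-8\epsilon C=4\epsilon^2A_*t. \tag{S1}$$

Hence $0\le t\le1$ and $\Gamma=\epsilon q(1-t)\le2\sigma$. Define

$$e=\sigma(1-t)-B=\sigma(1-t)[1-q^2(1+d^2)],$$

so that $|e|\le\sigma(0.16|d|+2.3|\alpha|)$. Equations (2) and (6) give the exact relations

$$d=(2+A_*^2)\sigma t+2e-2\alpha,\qquad \lambda\alpha=Y+2(1+A_*^2)\sigma t+2e-\Gamma d. \tag{S2}$$

The first implies $|d|\le3.04\sigma t+2.19|\alpha|$, and therefore

$$|2e-\Gamma d|\le\sigma(2.32|d|+4.6|\alpha|)\le0.24\sigma t+0.011\lambda|\alpha|.$$

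The second relation then excludes $\alpha<0$ and gives

$$0\le0.989\,\lambda\alpha\le Y+4.24\,\sigma t. \tag{S3}$$

Since $A\ge A_*$, we have $Y^2=f^2/A-R^2\le3\epsilon^2$ and $-\sigma d^2\le e\le2.3\sigma\alpha$. Equation (S2) now gives $-2.03\alpha\le d\le3\sigma t$. Using also $1-A^2\le k\le k_*+d^2$, we find

$$0\le\alpha\le\frac{7.8\sigma}{\lambda},\qquad -\frac{16\sigma}{\lambda}\le d\le3\sigma t,\qquad B\le1.02\,\sigma(1-t),\qquad 0.902k_*\le k\le0.2. \tag{S4}$$

In particular, $\alpha$ and $d$ lie strictly inside their admissible ranges.

*Gain.* Equation (4) can be written as $G-1=4/(E^2\mu)$, where

$$E=\frac{1+d^2}{A}-A,\qquad \mu=1+\frac{B(2d+B)}{1+d^2}.$$

Let $E_*=k_*/A_*$. Then

$$E_*-\alpha(1+A_*^{-2})\le E\le E_*+d^2/A_*-\alpha .$$

If $d<0$, then $d^2/A_*\le\alpha$. Using $A_*+1/A_*\le2.01$, $B/(1+d^2)\le\sigma$ and Eq. (S4), we get

$$1-\frac{15.7\sigma}{\lambda k_*}\le\frac E{E_*}\le1+\frac{9\sigma^2}{k_*},\qquad 1-\frac{32\sigma^2}{\lambda}\le\mu\le1+6\sigma^2 .$$

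Both lower bounds exceed 0.9. For any two admissible states, it follows that

$$\left|\ln\frac{G-1}{G'-1}\right|\le\frac{18\sigma^2}{k_*}+6\sigma^2+\frac1{0.9}\left(\frac{31.4\sigma}{\lambda k_*}+\frac{32\sigma^2}{\lambda}\right)\le\frac{36\,\sigma(\sigma+1/\lambda)}{k_*}=0.225\rho .$$

The same bound holds for $|\ln(G/G')|$, so the two gains differ by less than $\rho$ dB.

*The state with $Y=0$.* In this case Eq. (S3) gives $1-q\le0.006t$, and Eq. (S1) reads $(1-q+qt)^2=4qt$. The left side is at most $1.02t^2$ and the right side is at least $3.9t$, so $t=0$. It follows that $\alpha=d=0$, $B=\sigma$ and $\Gamma=\epsilon$. By Eqs. (3) and (4), this state has $h=h_*$, reflects no pump and satisfies Eq. (7).

## 3. Stability

Put $\Lambda=2\lambda A+Y$. At $h=0$ we have $b=c=0$, and the linearization of Eq. (1) splits into two blocks. The signal-idler eigenvalues are $-1\pm\sqrt{A^2-d^2}$, and the pump eigenvalues $z$ satisfy $(\tau z+\epsilon)^2=-Y\Lambda$. All have negative real part, because $A<1$ and $Y\ge0$.

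*Linearization.* For $h>0$, all three amplitudes are nonzero. Perturb them as

$$a(1+w+i\theta),\qquad b(1+u+i\beta),\qquad c(1+v+i\chi),$$

and put $\psi=\beta+\chi-2\theta$. We use the steady-state identities

$$ia^2b^*/c=1+id,\qquad ia^2c^*/b=r(1+id),\qquad 2ia^*bc/a=-\Gamma(1-id).$$

A complex eigenvector of the resulting real linear system, with eigenvalue $z$, satisfies

$$
\begin{aligned}
(\tau z+R)w&=-Y\theta-\Gamma(u+v+d\psi),&\qquad(\tau z+R)\theta&=\Lambda w+\xi,\\
(z+1)u&=r(v+2w+d\psi)+km\beta,&(z+1)v&=u+2w+d\psi,
\end{aligned}\tag{S5}
$$

$$(z+k)\beta+r\psi=F+z\theta,\qquad (z+1)\psi-z\beta=F+H-z\theta, \tag{S6}$$

where

$$
\begin{aligned}
\xi&=-\Gamma\psi+\Gamma d(u+v)+4Bu+4Cv,\\
F&=(4A+2rd)w-z\theta+r(d+4B)(v-u)+(2B+4C-km)u,\\
H&=2kd\,w+[(1+r)d+2C](u-v)+k(d+3B)u .
\end{aligned}
$$

Suppose that $\operatorname{Re}z\ge0$. We show that the eigenvector must vanish.

*Energy inequality.* Define

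$$W=\sqrt{2R/\Gamma}\,|w|,\qquad U=\sqrt{k/r}\,|u|,\qquad V=|u-v|,\qquad N^2=W^2+U^2+V^2 .$$

Multiply the equations for $w,\theta,u,v$ in (S5) by $2w^*/\Gamma$, $2Y\theta^*/(\Gamma\Lambda)$, $u^*/r$ and $v^*$, respectively, and add their real parts. The $w$–$\theta$ and $w$–$(u+v)$ couplings cancel. Dropping the nonnegative terms proportional to $\operatorname{Re}z$, and using $\operatorname{Re}(\theta^*\xi)-R|\theta|^2\le|\xi|^2/4R$, leaves

$$N^2\le T_0+T_1+T_2, \tag{S7}$$

$$T_0=\frac{Y|\xi|^2}{2\Gamma\Lambda R},\qquad T_1=|u|\left|2d\psi+\frac{km}{r}\beta\right|,\qquad T_2=|d|\,(V+2|w|)\,|\psi| .$$

*Size of the coefficients.* Equations (5) and (S4) give

$$\sigma\le\frac{\sqrt k}{12},\qquad \frac\sigma\lambda\le\frac k{144},\qquad r\ge0.8,\qquad \frac\Gamma R\le\frac{1-t}{2-t}.$$

Thus $|w|\le W/2$, $\sqrt k\,|u|\le U$ and $k|u|\le0.4U$. Set $\nu=|d|+B\ge|m|$. Then

$$\nu\le\frac{\sqrt k}{4}\le0.112,\qquad \nu B\le\frac k{120},\qquad \nu|w|\le0.075\sqrt k\,W. \tag{S8}$$

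For $d\ge0$, these follow from $\nu\le\min\{3\sigma,\,1.02\sigma(1+2t)\}$ and the elementary inequalities $(1+2t)(1-t)\le9/8$ and $(1+2t)^2(1-t)\le\frac32(2-t)$. For $d<0$, they follow from $\nu\le1.02\sigma+16\sigma/\lambda\le0.135\sqrt k$ and $\nu B\le1.05\,\sigma(\sigma+1/\lambda)$.

Next, $z\theta=\zeta(\Lambda w+\xi)/\tau$, where $\zeta=\tau z/(\tau z+R)$ lies in the disk $|\zeta-\frac12|\le\frac12$. Since $A\le1-0.45k_*$ and $Y/\lambda\le0.022k_*$, we have $\Lambda/\tau\le2$. Since also $3.5\le4A+2rd\le4.21$, it follows that $|4A+2rd-\zeta\Lambda/\tau|\le4.21$. Therefore

$$
\begin{aligned}
|z\theta|&\le2|w|+|\xi|/\lambda,\\
|F|&\le4.21|w|+0.14V+(6B+k\nu)|u|+|\xi|/\lambda,\\
|H|&\le0.014W+0.042U+0.224V .
\end{aligned}\tag{S9}
$$

*Phase variables.* Let $Q=z^2+2z+k$. Solving Eq. (S6) gives

$$Q\psi=(2z+k)F+(z+k)H-kz\theta,\qquad Q\beta=(z+k)(F+z\theta)-rH+2rz\theta .$$

Because $m-d=B$, the combination in $T_1$ satisfies

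$$Q\left(2d\psi+\frac{km}r\beta\right)=2d(2z+k)F+\frac{km}r(z+k)(F+z\theta)+[2d(z+k)-km]H+2kBz\theta .$$

The zeros of $Q$ are negative, and $|Q(iy)|^2=k^2+(4-2k)y^2+y^4$ for real $y$. By the maximum modulus principle, $|k/Q|\le1$, $|(z+k)/Q|\le1$ and $|(2z+k)/Q|\le1.06$ for $\operatorname{Re}z\ge0$. With $k/r\le1/4$, this gives

$$
\begin{aligned}
|\psi|&\le1.06|F|+|H|+|z\theta|,\\
\left|2d\psi+\tfrac{km}r\beta\right|&\le\left(2.12|d|+\tfrac\nu4\right)|F|+\left(2B+\tfrac\nu4\right)|z\theta|+3\nu|H| .
\end{aligned}\tag{S10}
$$

Using $(6B+k\nu)|u|\le0.555U$, the first line becomes

$$|\psi|\le3.25W+0.64U+0.38V+2.06|\xi|/\lambda .$$

Since $\Gamma=2rB/A\le2B$, the definition of $\xi$ gives $\sqrt k\,|\xi|\le B(0.9|\psi|+8.64N)$. We also have $B/(\lambda\sqrt k)\le0.0032$. These three bounds imply $|\psi|\le3.5N$, and then

$$\sqrt k\,|\xi|\le12BN,\qquad |\xi|/\lambda\le0.04N,\qquad |\psi|\le3.25W+0.64U+0.38V+0.09N. \tag{S11}$$

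*The three terms.* Equation (S1) gives $Y\le2\epsilon\sqrt t$, so $YB/R\le2.04\,\sigma\sqrt t\,(1-t)\le0.79\sigma$. With $\Gamma\Lambda\ge4\lambda rB$,

$$T_0\le\frac{18}{k\lambda r}\,\frac{YB}{R}\,N^2\le0.13N^2 .$$

Inserting Eqs. (S8), (S9) and (S11) into Eq. (S10) gives

$$
\begin{aligned}
T_1&\le\nu|u|\Big\{10.48|w|+2.37\big[0.14V+(6B+k\nu)|u|\big]+2.62|\xi|/\lambda+3|H|\Big\}\\
&\le0.80UW+0.19U^2+0.26UV+0.03N^2 .
\end{aligned}
$$

Similarly,

$$
\begin{aligned}
T_2&\le(0.112V+0.068W)\,|\psi|\\
&\le0.23W^2+0.05V^2+0.40VW+0.08UV+0.05UW+0.02N^2 .
\end{aligned}
$$

Now use $UW\le(U^2+W^2)/2$, $UV\le U^2/4+V^2$ and $VW\le W^2/4+V^2$. Equation (S7) becomes

$$N^2\le0.70U^2+0.76W^2+0.79V^2+0.18N^2\le0.97N^2 .$$

Hence $N=0$, so $w=u=v=0$. Equation (S11) gives $\psi=\xi=0$, and Eqs. (S5) and (S6) then give $\theta=\beta=0$. The eigenvector vanishes, so every admissible state is locally exponentially stable.

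## 4. Existence of the branch

At $h=0$, take $b=c=0$, so that $A=(\Delta+Y)/\lambda$. As $Y$ runs from 0 to $\sqrt3\,\epsilon$, the offset $\alpha$ stays in $(0,7.5\sigma/\lambda]$. Over this range $A(\epsilon^2+Y^2)$ increases from below $f^2$ to above it. There is therefore a steady state with $Y>0$. It has $d=2\sigma+C_*-2\alpha$ and is admissible.

The admissible states, together with their drives $h$, form a compact set, because $h^2=Bk^2(1+m^2)$. By Sec. 3 the Jacobian is invertible on this set, so its inverse is uniformly bounded. The implicit function theorem thus continues the initial state to larger $h$, with bounded derivative, for as long as it remains admissible.

Since $h$ is bounded on the admissible set, the branch must reach its boundary. By Eq. (S4), this can happen only at $Y=0$. Section 2 shows that this is the fully depleted state at $h=h_*$. Stability and gain flatness hold along the whole branch, which proves the theorem. ∎

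## 5. Small-signal response and start-up

At $h=0$, the signal and idler fluctuations decouple from those of the pump to linear order. They form a lossless two-mode amplifier. With vacuum at the idler input, its added noise is $(1-1/G)/2$ quanta, which is the quantum limit [20].

At an offset $\Omega\kappa/2$ from the band center, with $D=1+d^2-A^2$, the gain is

$$G(\Omega)=1+\frac{4A^2}{D^2+(4-2D)\Omega^2+\Omega^4}.$$

The full 3-dB bandwidth is therefore approximately $\kappa D/\sqrt{4-2D}$. The zero-signal state satisfies $\lambda\alpha=\epsilon\sqrt{4q-1}+2\sigma+2C_*$. This gives $(A,d)=(0.9178,-0.0108)$ for design I and $(0.9139,0.0651)$ for design II, from which the small-signal entries of Table I follow.

With the signal off, the pump states with $Y>0$ are given by $A=f^2/(\epsilon^2+Y^2)$ and $\Delta=\lambda A-Y$. Both $A$ and $\Delta$ increase as $Y$ decreases. Slowly lowering the pump frequency from above resonance therefore leads to the operating point. Since $A<1$ throughout this sweep, every intermediate state is stable.
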